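\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage{mathpazo}
\usepackage{sectsty}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\sectionfont{\large}
\subsectionfont{\normalsize}
\setlist{nolistsep}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

{\large \bfseries Asymptotics for the enumeration of hypermaps with prescribed passport}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\em Abstract.} Hurwitz's problem asks for the number of connected branched covers of the sphere with prescribed ramification. For three branch points, these covers are hypermaps. Integrable methods keep track of two of the ramification profiles, while character estimates apply only when there are very few short cycles. In this paper, we obtain a complete asymptotic expansion in the degree with every profile prescribed, for any fixed number of branch points, allowing short cycles of small positive density. In particular, we count ribbon graphs by their vertex degrees and face degrees simultaneously, in a regime where the genus is proportional to the size. The exponential growth rate is expressed in terms of covers of genus zero.

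{\em 2020 Mathematics Subject Classification:} 05A16; 14N10; 20C30.

\medskip
\hrule

\section{Introduction} \label{sec:intro}

Hypermaps are the combinatorial counterparts of covers of $\mathbb{P}^1$ branched over three points. Do and Manescu~\cite{DM} counted those whose ramification is prescribed over one point, has equal parts over a second, and is left free over the third. They found the quantum curve for this enumeration and conjectured that it obeys the topological recursion. The conjecture was proved in~\cite{DOPS} and is now part of a general theory of hypergeometric tau functions~\cite{BDKS}. That theory follows at most two ramification profiles in full. The original problem of Hurwitz~\cite{Hur} prescribes all of them. It contains the enumeration of ribbon graphs by the degrees of both vertices and faces, special planar cases of which were solved by Kazakov, Staudacher and Wynter~\cite{KSW}.

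Fix $r \geq 3$ and put $q = r-2$. A {\em passport} of degree $d$ is an $r$-tuple $\mu = (\mu^1, \ldots, \mu^r)$ of partitions of $d$. Let $M(\mu)$ be the number of connected degree $d$ covers $f : S \to \mathbb{P}^1$, each taken with weight $1/|\mathrm{Aut}\, f|$, for which
\begin{itemize}
\item all branch points lie among $r$ given points; and
\item the ramification profile over the $b$th of these points is $\mu^b$.
\end{itemize}
Write $m_{b,i}$ for the number of parts of $\mu^b$ equal to $i$, and set
\[
m = (m_{b,i}), \qquad \ell(\mu) = \sum_{b,i} m_{b,i}, \qquad z_\mu = \prod_{b,i} i^{m_{b,i}} \, m_{b,i}!.
\]
The genus of $S$ is given by $2g-2 = qd - \ell(\mu)$, so we always assume that $qd - \ell(\mu)$ is even. Next, fix positive integers $a_1, \ldots, a_r$ that satisfy the hyperbolicity condition
\[
\tau := q - \frac{1}{a_1} - \cdots - \frac{1}{a_r} > 0,
\]
and call a part of $\mu^b$ {\em short} if it is less than $a_b$.

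Suppose that random permutations with the given cycle types always acted transitively, and had a product that is uniform on the alternating group. Then $M(\mu)$ would equal $2 \, d!^q / z_\mu$. Character bounds of Fomin and Lulov~\cite{FL}, M\"uller and Schlage-Puchta~\cite{MS}, Liebeck and Shalev~\cite{LiS}, and Larsen and Shalev~\cite{LaS} justify this prediction when there are very few short parts; see~\cite{KLS, TT} for recent improvements to such bounds. These arguments estimate the Frobenius formula term by term, and that formula also counts disconnected covers. If a small fixed proportion of the parts of every $\mu^b$ equal 1, and $\ell(\mu)$ is of order $d$, then the disconnected covers can outnumber the connected ones by a factor of $d^{cd}$ with $c > 0$. No termwise estimate can then detect $M(\mu)$.

In another direction, Budzinski and Louf~\cite{BL1, BL2} counted triangulations, and bipartite maps with prescribed face degrees, up to a factor of $e^{o(d)}$ when the genus is proportional to the size. Elvey Price, Fang, Louf and Wallner~\cite{EFLW} obtained asymptotic equivalents for maps with one face. In these works, the vertex degrees are summed over.

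We prove the following result, in which nothing is summed over.

\begin{theorem} \label{th:main}
There exist constants $\epsilon_0 > \epsilon > 0$ and bounded holomorphic functions $\Phi_0, \Phi_1, \Phi_2, \ldots$ on the polydisc
\[
\Omega = \Big\{ \rho = (\rho_{b,i}) \in \ell^\infty : \sup_{b,i} |\rho_{b,i}| < 2, \text{ and } |\rho_{b,i}| < \epsilon_0 \text{ whenever } i < a_b \Big\},
\]
depending only on $a_1, \ldots, a_r$, with the following property. For every positive integer $T$, we have
\[
M(\mu) = \frac{2 \, d!^q}{z_\mu} \, \exp \left[ \sum_{h=0}^{T} d^{1-h} \, \Phi_h \Big( \frac{m}{d} \Big) + O(d^{-T}) \right] \qquad \text{as } d \to \infty,
\]
uniformly over all passports of degree $d$ with at most $\epsilon d$ short parts.
\end{theorem}

No bound is placed on the sizes of the parts, and the multiplicities $m_{b,i}$ need not be large. Suitable choices of the $a_b$ show that the theorem applies, for some $\epsilon > 0$, to
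\begin{itemize}
\item all hypermaps with $\ell(\mu) \leq \epsilon d$, whatever their passport;
\item all ribbon graphs with $d/2$ edges, at most $\epsilon d$ vertices of degree below 3, and at most $\epsilon d$ faces of degree below 7; and
\item all passports with $r \geq 5$ in which five of the partitions have at most $\epsilon d$ parts equal to 1, the others being arbitrary.
\end{itemize}
To our knowledge, even the exponential growth rate $\Phi_0$ was not previously known in these ranges. We determine it in Proposition~\ref{th:rate}. The constant $\epsilon$ is small and we do not compute it, so the theorem does not reach every passport whose genus is proportional to its degree.

The function annihilated by the quantum curve of Do and Manescu is a specialisation of the Frobenius sum in which only Young diagrams with one row survive. We show that $M(\mu)$ is also governed by a single long row, which now sits on top of an arbitrary smaller diagram. This is a rigorous analogue of the one-eigenvalue instanton of matrix models~\cite{Dav, MSW}. Expansions in which the smaller diagram has bounded size are familiar~\cite{MS, MP}, but here its size is proportional to $d$. The main difficulty is to discard all other diagrams after taking the logarithm. A similar difficulty arises beyond the stable range in Novak's work on unitary integrals~\cite{Nov}. We resolve it by an induction that runs over scales in both directions, in the manner of the Lyapunov--Perron method.

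The paper is organised in the following way.
\begin{itemize}
\item In Section~\ref{sec:covers}, we recall the character theory that we need and give a rough bound on the number of covers.
\item In Section~\ref{sec:reduction}, we show that diagrams without a dominant row or column make an exponentially small contribution to $M(\mu)$.
\item In Section~\ref{sec:proof}, we evaluate the contribution of a dominant row and deduce Theorem~\ref{th:main}.
\item In Section~\ref{sec:rate}, we compute the growth rate and discuss some consequences.
\end{itemize}

\section{Branched covers and characters} \label{sec:covers}

\subsection{The partition function}

Throughout, $d$ is large and $C$ denotes a constant that depends only on $a_1, \ldots, a_r$ and may change from line to line. A {\em type} is an $r$-tuple $\nu$ of partitions, possibly of different sizes, with multiplicities $\nu_{b,i}$. We define $\ell(\nu)$ and $z_\nu$ as for passports, let $\ell_0(\nu)$ be the number of short parts, and put $p_\nu = \prod p_{b,i}^{\nu_{b,i}}$. If each partition in $\nu$ has size at most $j$, then
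\begin{equation} \label{eq:hyp}
\ell(\nu) - \ell_0(\nu) \leq (q - \tau) j.
\end{equation}

For a partition $\theta$, let $H_\theta$ be the product of its hook lengths, $c(\square)$ the content of a box, and $s_\theta(p_b)$ the Schur function in the power sums $p_{b,1}, p_{b,2}, \ldots$. If a central element $X \in \mathbb{C}[S_j]$ acts by the scalar $X(\theta)$ in the representation indexed by $\theta$, then the Frobenius formula~\cite{LZ} reads
\begin{equation} \label{eq:frob}
\sum_{\theta \vdash j} H_\theta^q \, X(\theta) \prod_{b=1}^r s_\theta(p_b) = \frac{1}{j!} \sum_{\sigma_1, \ldots, \sigma_r \in S_j} [\mathrm{id}] (\sigma_1 \cdots \sigma_r X) \; p_{\text{cycle types of } (\sigma_1, \ldots, \sigma_r)}.
\end{equation}
Taking the logarithm selects the transitive tuples, so
\[
M(\mu) = [v^d p_\mu] \log Z, \qquad \text{where} \qquad Z = \sum_\theta v^{|\theta|} H_\theta^q \prod_{b=1}^r s_\theta(p_b).
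\]

We use three further classical facts.
\begin{itemize}
\item Let $X_i = \sum_{i' < i} (i'\ i)$. For a power series $G$, the element $\prod_{i=1}^j G(X_i)$ is central and acts by $\prod_{\square \in \theta} G(c(\square))$~\cite{Juc}. Its expansion is a sum over {\em monotone} sequences of transpositions, meaning those whose larger entries weakly increase.
\item Suppose that $\theta$ arises from $\theta'$ by adding a first row ($\varsigma = 1$) or a first column ($\varsigma = -1$) of length $k$. The definition of hook lengths and Bernstein's formula~\cite[I.5, Example 29]{Mac} give
\begin{equation} \label{eq:row}
H_\theta = k! \, H_{\theta'} \prod_{\square \in \theta'} \Big( 1 + \frac{1}{k - \varsigma c(\square)} \Big), \qquad
s_\theta(p) = [x^k] \, e^{\sum_i \varsigma^{i-1} p_i x^i / i} \, s_{\theta'}(p_i - \varsigma^{i-1} x^{-i}).
\end{equation}
\item The central element $\sum_{|A| = n} \sum_{\pi \in \mathrm{Sym}(A)} \pi$, where $A \subseteq \{1, \ldots, j\}$, acts by the shifted complete symmetric function $h_n^*(\theta)$. For an integer $k \geq |\theta|$, we have
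\begin{equation} \label{eq:hstar}
\prod_{\square \in \theta} \Big( 1 + \frac{1}{k - c(\square)} \Big) = \prod_{i \geq 1} \frac{k+i}{k+i-\theta_i} = \sum_{n=0}^{|\theta|} \frac{(k-n)!}{k!} \, h_n^*(\theta).
\end{equation}
Both statements are due to Okounkov and Olshanski~\cite[Theorems 8.1 and 12.1]{OO}.
\end{itemize}

\subsection{A bound on the number of covers}

\begin{lemma} \label{lem:count}
Let $r' \leq 2r$. Consider tuples in $S_j$ that consist of $r'$ permutations followed by a monotone sequence of $n$ transpositions, have product the identity, act transitively, and define a cover of genus $g$. Their number is at most $j! \, C^{j+n} (j+n)^{2g}$.
\end{lemma}

\begin{proof}
Draw a vertex for each of the $j$ sheets, each cycle of the $r'$ permutations, and each transposition. Join each cycle and each transposition to the sheets that it contains. Order the edges around a cycle as in that cycle, and the edges around a sheet as in the tuple. This gives a map of genus $g$ with $E = r'j + 2n$ edges. The tuple can be recovered from the map, the labels of the sheets, and a record of whether each edge belongs to the first, \ldots, the $r'$th permutation or to a transposition. Indeed, the transpositions are ordered by their larger entry, and ties are resolved by the order around that sheet.

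It remains to see that there are at most $C^E E^{2g}$ rooted maps of genus $g$ with $E$ edges. Choose a spanning tree, and a disjoint set of edges whose duals form a spanning tree of the dual map. Exactly $2g$ edges remain, and together with the first tree they form a map with one face. The second set consists of non-crossing chords of this face. So the map is determined by a plane tree, a placement of $4g$ half-edges in its corners, a pairing of these half-edges, and a system of non-crossing chords. There are $(4g-1)!! \leq E^{2g}$ pairings and at most $C^E$ choices for everything else, including the root.
\end{proof}

\section{Reduction to a dominant row} \label{sec:reduction}

\subsection{Statement of the reduction}

\begin{proposition} \label{th:reduction}
Fix $0 < \kappa \leq \frac{1}{8}$, put $J = \lfloor \kappa d \rfloor$, and let $Z^{\mathrm{row}}$ be the part of the sum defining $Z$ in which $\theta_1 \geq d - J$. If $\epsilon$ is small enough in terms of $\kappa$, then uniformly for $\ell_0(\mu) \leq \epsilon d$,
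\[
M(\mu) = 2 \, [v^d p_\mu] \, \frac{Z^{\mathrm{row}}}{Z} + O \Big( e^{-\tau \kappa^2 d / 8} \, \frac{d!^q}{z_\mu} \Big).
\]
\end{proposition}

To prove this, we confine the contents of $\theta$ to a window and widen the window one step at a time. Each step adds a row or a column, and we will show that it changes the logarithm by an exponentially small amount in a suitable norm.

For the rest of this section, we fix $\mu$ with $\ell_0(\mu) \leq \epsilon d$, set $p_{b,i} = 0$ whenever $m_{b,i} = 0$, and work modulo $v^{d+1}$. Put
\[
\chi = q - \frac{\ell(\mu)}{d}, \qquad \delta = \frac{\tau}{8}, \qquad K = 10 \max_b a_b.
\]
Note that $\chi \geq \tau - \epsilon$ by equation~(\ref{eq:hyp}). Let $L_0$ be the largest element of $\frac14 + \frac12 \mathbb{Z}$ that is at most $d^{1-1/K}$, and let $Q = 2d/L_0$. Then $Q \leq 3 d^{1/K}$, so that $Q^2 \log d = o(L_0)$ and $Q + 1 \leq L_0^{1/a_b}$ for all $b$.

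\subsection{Windows, backgrounds and norms}

A {\em scale} is a number $L \in \frac14 + \frac12 \mathbb{Z}$ with $L_0 \leq L \leq d - \frac14$. For each scale, there is exactly one sign $\varsigma$ for which $\varsigma L \in \frac14 + \mathbb{Z}$.

A {\em background} is a triple $\beta = (o, G, \lambda)$ that consists of an offset $o \in \frac14 + \mathbb{Z}$, a weight $G(\gamma)$, and complex shifts $\lambda_{b,i}$. The trivial background $(\frac14, 1, 0)$ has depth 0. Given a background $\beta$, a scale $L$ with sign $\varsigma$, and points $x_1, \ldots, x_r$ on the unit circle, we form the background
\[
\beta^{L,x} = \bigg( o - \varsigma, \quad G(\gamma) \Big( 1 + \frac{1}{L(1 - u\gamma)} \Big)^q, \quad \lambda_{b,i} - \varsigma^{i-1} x_b^{-i} \bigg)
\]
of depth one greater. Here, $u$ is a new formal variable. We only use backgrounds that arise in this way and have depth $|\beta| \leq Q$. They satisfy $|o| \leq |\beta| + \frac14$ and $|\lambda_{b,i}| \leq Q$. Define
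\[
Z_L[\beta] = \sum_\theta v^{|\theta|} H_\theta^q \prod_{\square \in \theta} G(o + c(\square)) \prod_{b=1}^r s_\theta(p_b + \lambda_b), \qquad F_L[\beta] = \log Z_L[\beta],
\]
where the sum is over those $\theta$ with $|o + c(\square)| < L$ for all boxes. We write $F_\infty[\beta]$ when this restriction is dropped, and omit $\beta$ from the notation when it is trivial.

Passing from $L$ to $L + \frac12$ admits the single new value $\varsigma L$ of $o + c(\square)$. A new diagram therefore consists of a first row (if $\varsigma = 1$) or a first column (if $\varsigma = -1$) of length $k = |\varsigma L - o| + 1$, together with an arbitrary diagram $\theta'$ that is admissible at scale $L$ with offset $o - \varsigma$. If $\gamma = o - \varsigma + c(\square)$ for a box of $\theta'$, then $k - \varsigma c(\square) = L - \varsigma \gamma$. So equation~(\ref{eq:row}) gives
\begin{align}
F_{L+1/2}[\beta] &= F_L[\beta] + \log (1 + R_L[\beta]), \label{eq:step} \\
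R_L[\beta] &= v^k \, k!^q \prod_{\gamma} G(\gamma) \cdot [x_1^k \cdots x_r^k] \; e^{\xi} \exp \big( F_L[\beta^{L,x}] - F_L[\beta] \big) \Big|_{u = \varsigma / L}. \label{eq:R}
\end{align}
Here, $\gamma$ runs from $o$ to $\varsigma L$, the variable $u$ is the new one, and $\xi = \sum_b \sum_{i \leq d} \varsigma^{i-1} (p_{b,i} + \lambda_{b,i}) x_b^i / i$. We have $k = L + O(Q)$ and $k \geq L_0/2$.

For $L_0 \leq L \leq d$, write $\alpha = L/d$ and give the variables the following weights.
\[
v : \ L^{-q} \alpha^\delta \qquad \quad \text{each } u : \ L^{-1} \qquad \quad p_{b,i} : \ \begin{cases} i \, m_{b,i} \, \alpha & \text{if } i \geq a_b \\ i \, m_{b,i} \, \alpha^K & \text{if } i < a_b \end{cases}
\]
Let $\|f\|_L$ be the sum over all monomials of the absolute value of the coefficient in $f$ times the weight. This norm is submultiplicative. For a monomial $v^j p_\nu$ times a product of $n$ variables $u$, the weight at $L$ is $\alpha^{\ee}$ times the weight at $d$, where
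\[
\ee = \ell(\nu) + (K-1) \ell_0(\nu) - (q - \delta) j - n.
\]
We split $f = f^+ + f^-$, where $f^+$ collects the monomials with $\ee \geq 2$. For $L_0 \leq L \leq L' \leq d$, it follows that
\begin{equation} \label{eq:split}
\|f^+\|_L \leq (L/L')^2 \, \|f^+\|_{L'} \qquad \text{and} \qquad \|f^-\|_{L'} \leq Q^2 \, \|f^-\|_L.
\end{equation}
In the series $F_L[\beta]$ and $R_L[\beta]$, each partition of $\nu$ has size at most $j$. By equation~(\ref{eq:hyp}), their monomials with $\ee \geq 2$ satisfy
\begin{equation} \label{eq:upper}
(\tau - \delta) j + n \leq K \ell_0(\nu) - 2.
\end{equation}
Finally, the definition of a background gives
\begin{equation} \label{eq:G}
\|G(\gamma)\|_L \leq \exp \Big( \frac{q Q^2}{L - |\gamma|} \Big) \qquad \text{for } |\gamma| < L.
\end{equation}

\subsection{The narrowest and widest windows}

In the narrowest window, there is no cancellation to exploit.

\begin{lemma} \label{lem:narrow}
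Every background satisfies $\|F_{L_0}[\beta]\|_{L_0} \leq 1$.
\end{lemma}

\begin{proof}
Write $L = L_0$ and drop the subscript from the norm. Let $\theta \vdash j$ be admissible, with Frobenius coordinates $(f_1, \ldots, f_t \,|\, f_1', \ldots, f_t')$, and put $A = \prod_i f_i! \, f_i'!$. All hook lengths are at most $2L$, so $A \leq (2L)^j$. We estimate the three factors of the summand separately.

First, boxes with $|o + c(\square)| > L/2$ lie in rows or columns of length at least $L/4$, of which there are at most $8j/L$. Along each of these, the sum of $1/(L - |\gamma|)$ is $O(\log d)$. So equation~(\ref{eq:G}) gives $\prod_\square \|G(o + c(\square))\| \leq \exp(C Q^2 j \log d / L) \leq 2^j$.

Second, Frobenius's formula for the dimension and the inequality of arithmetic and geometric means give
\[
\frac{H_\theta}{A} = \frac{\prod_{i,l} (f_i + f_l' + 1)}{\prod_{i<l} (f_i - f_l)(f_i' - f_l')} \leq \frac{(j/t)^{t^2}}{\prod_{i<t} i!^2} \leq \Big( \frac{Cj}{t^2} \Big)^{t^2} \leq C^j,
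\]
since $t^2 \leq j$.

Third, the Schur function of a hook of size $n \leq 2L$ is a signed sum of distinct products $h_i e_{n-i}$ of complete and elementary symmetric functions. For any $y > 0$, its norm at $p_b + \lambda_b$ is therefore at most $y^{-n} \exp ( 2 \sum_i \|p_{b,i} + \lambda_{b,i}\| \, y^i / i )$. Take $y = \frac12 (n/2L)^{1/a_b}$. The variables $p_{b,i}$ with $i \geq a_b$ contribute at most $L y^{a_b} \leq n$ to the sum. The others have weight at most $d \alpha^K \leq 1$, so that they and the shifts contribute at most $2(Q+1) y \leq n$. Thus, the norm is at most $C^n (L/n)^{n/a_b}$. Now expand $s_\theta$ by Giambelli's determinant. It has $t! \leq C^j$ terms, and its entry of size $n = f_i + f_l' + 1$ satisfies $n^n \geq f_i! \, f_l'!$. Hence, $\|s_\theta(p_b + \lambda_b)\| \leq C^j (L^j / A)^{1/a_b}$.

Altogether, the summand has norm at most $C^j \alpha^{\delta j} (A/L^j)^\tau \leq (C \alpha^\delta)^j$. There are at most $2^j$ partitions of $j$, and $\alpha \leq d^{-1/K}$. So $\|Z_L[\beta] - 1\| \leq \frac12$ and the result follows.
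\end{proof}

In the widest window, the logarithm counts connected covers. We only control the monomials with $\ee \geq 2$.

\begin{lemma} \label{lem:wide}
If $\epsilon$ is small enough, then $\| ( F_\infty[\beta^{L,x}] - F_\infty[\beta] )^+ \|_d \leq C \epsilon d^2 / L$.
\end{lemma}

\begin{proof}
Expand $G(o + c) = \sum_l g_l c^l$, and note that every monomial of $g_l$ has degree at least $l$ in the variables $u$. Apply equation~(\ref{eq:frob}) with $X = \prod_i G(o + X_i)$. Monotone sequences on disjoint sets of sheets merge in exactly one way, so the exponential formula applies. It expresses $F_\infty[\beta]$ as a sum over the tuples of Lemma~\ref{lem:count} with $r' = r$. A tuple has weight $v^j / j!$, times $p_{b,i} + \lambda_{b,i}$ for each $i$-cycle of $\sigma_b$, times $g_l$ for each sheet that is the larger entry of exactly $l$ transpositions.

Let $|g_l|$ be the norm of $g_l$ when each $u$ has weight $1/4d$. For the algebra norm $\sum_l |g_l| d^l$, each $u \cdot (o + c)$ has norm at most $\frac12$. It follows that $G(o+c)$ has norm at most 2. Replacing $\beta$ by $\beta^{L,x}$ changes it by at most $C/L$, including the effect of the new offset. The same replacement changes each $\lambda_{b,i}$ by a number of modulus 1.

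Fix the degree $j$, the degree $n$ in the variables $u$, and $\ell_0 = \ell_0(\nu)$. By equation~(\ref{eq:upper}), we need only consider $\ell_0 \geq 1$ and $j + n \leq C \ell_0 \leq Cd$. A contributing tuple has $n' \leq n$ transpositions. If $\sigma_1, \ldots, \sigma_r$ have $\ell'$ cycles in total, then its genus satisfies $2g = 2 + qj + n' - \ell'$. Since $j + n \leq Cd$, Lemma~\ref{lem:count} bounds the number of such tuples by $j! \, C^{j+n} d^{2g}$. In the norm $\|\cdot\|_d$,
\begin{itemize}
\item the factor $v^j$ contributes $d^{-qj}$;
\item the factors $g_l$ contribute at most $4^n \, 2^j \, d^{-n'}$; and
\item the cycles contribute at most $C^j \epsilon^{\ell_0} d^{\ell'}$, because every $p_{b,i}$ and $\lambda_{b,i}$ has weight at most $d$, and the short $p_{b,i}$ have weight at most $C \epsilon d$.
\end{itemize}
The total for $F_\infty[\beta]$ is thus at most $C^{j+n} \epsilon^{\ell_0} d^2$. To bound the difference, change the at most $(r+1)j$ factors one at a time. The changed factor gains $C/L$ or $1/d$ over the bound just used for it. So the norm in question is at most $\sum_{\ell_0 \geq 1} (C\epsilon)^{\ell_0} d^2 / L$.
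\end{proof}

\subsection{Proof of the reduction}

The next lemma is the heart of the paper.

\begin{lemma} \label{lem:induction}
Let $\epsilon$ be small enough. If $|\beta| L_0 / 2 + I \leq d$, then modulo $v^{I+1}$ we have
\[
\|R_L[\beta]\|_{L+1/2} \leq e^{-\tau L / 2} \qquad \text{for all scales } L < d - \tfrac14.
\]
Moreover, for the trivial background, $\|R_L\|_L \leq \alpha^{\delta L} \exp \big( {-\chi L} + C \epsilon L + C Q^2 \log d \big)$.
\end{lemma}

\begin{proof}
We use induction on $I$. If $I < k$, then $R_L[\beta]$ vanishes modulo $v^{I+1}$. Otherwise, put $I' = I - k$. Since $k \geq L_0/2$, the inductive hypothesis applies modulo $v^{I'+1}$ to both $\beta$ and $\beta^{L,x}$. Let $\beta'$ be either of these, and work modulo $v^{I'+1}$. The widest window then imposes no restriction, so $F_{d-1/4}[\beta'] = F_\infty[\beta']$. We sum equation~(\ref{eq:step}) from above for one part of $F_L[\beta']$ and from below for the other.
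\[
F_L[\beta']^+ = F_\infty[\beta']^+ - \sum_{L' \geq L} \log(1 + R_{L'}[\beta'])^+ \qquad \quad
F_L[\beta']^- = F_{L_0}[\beta']^- + \sum_{L' < L} \log(1 + R_{L'}[\beta'])^-
\]
By the inductive hypothesis, $\sum_{L'} \| \log (1 + R_{L'}[\beta']) \|_{L'+1/2} \leq 1$. Equation~(\ref{eq:split}) and Lemma~\ref{lem:narrow} then give $\| F_L[\beta'] - F_\infty[\beta']^+ \|_L \leq 3Q^2$. Combining this with equation~(\ref{eq:split}) and Lemma~\ref{lem:wide}, we obtain
\[
\| F_L[\beta^{L,x}] - F_L[\beta] \|_L \leq C \epsilon L + 6 Q^2.
\]
The substitution $u = \varsigma / L$ does not increase this norm.

Now estimate equation~(\ref{eq:R}), writing the coefficient as an integral over the unit torus. We use the norm $\|\cdot\|'$ in which $v$ and $p$ have their weights at $L$, while the remaining variables $u$ have their smaller weights at $L + \frac12$. By Stirling's formula, equation~(\ref{eq:G}) and the definition of $\xi$,
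\[
\| v^k k!^q \|' \leq \alpha^{\delta L} e^{-qL + CQ \log d}, \qquad \prod_\gamma \|G(\gamma)\|' \leq e^{C Q^2 \log d}, \qquad \|\xi\|' \leq \alpha \, \ell(\mu) + C Q \log d.
\]
Since $qL - \alpha \, \ell(\mu) = \chi L$, it follows that modulo $v^{I+1}$,
\[
\|R_L[\beta]\|' \leq \alpha^{\delta L} \exp \big( {-\chi L} + C \epsilon L + C Q^2 \log d \big).
\]
For the trivial background, this is the second claim. In general, a monomial contains at most $rd$ variables $p$, so $\|R_L[\beta]\|_{L+1/2} \leq (1 + \frac{1}{2L})^{Krd} \|R_L[\beta]\|' \leq e^{CQ} \|R_L[\beta]\|'$. As $\chi \geq \tau - \epsilon$ and $Q^2 \log d = o(L)$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:reduction}]
Let $L_1 = d - J - \frac54$. For the trivial background, the diagrams excluded at scale $L_1$ are exactly those with a row or column of length at least $d - J$. No diagram of size at most $d$ has both. Also, $Z - Z_{L_1}$ is divisible by $v^{d-J}$, and $d - J > d/2$. With the obvious notation, we therefore have
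\[
\log Z = F_{L_0} + \sum_{L < L_1} \log(1 + R_L) + \frac{Z^{\mathrm{row}} + Z^{\mathrm{col}}}{Z} \pmod{v^{d+1}}.
\]
The substitution $p_{b,i} \mapsto (-1)^{i-1} p_{b,i}$ transposes diagrams. It fixes $Z$, exchanges $Z^{\mathrm{row}}$ with $Z^{\mathrm{col}}$, and fixes $p_\mu$ by the parity assumption. So the last term contributes $2 \, [v^d p_\mu] Z^{\mathrm{row}} / Z$.

It remains to bound the other terms. Only $O(\sqrt{d})$ of the $m_{b,i}$ are non-zero, so Stirling's formula gives $\prod (i \, m_{b,i})^{m_{b,i}} = z_\mu \, e^{\ell(\mu) + o(d)}$. Dividing by the weight of $v^d p_\mu$, we find for any series $f$ that
\[
\big| [v^d p_\mu] f \big| \leq \|f\|_L \; \frac{d!^q}{z_\mu} \; e^{\chi d + o(d)} \, \alpha^{(\chi - \delta - K\epsilon) d}.
\]
By Lemma~\ref{lem:narrow}, the contribution of $F_{L_0}$ is superexponentially small compared with $d!^q / z_\mu$. By Lemma~\ref{lem:induction}, the contribution of $\log(1 + R_L)$ is at most $d!^q / z_\mu$ times
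\[
\exp \Big( d \, \big[ {-\chi \psi} - \delta (1 - \alpha) \log \alpha - K \epsilon \log \alpha + C\epsilon + o(1) \big] \Big), \qquad \text{where } \psi = \alpha - 1 - \log \alpha.
\]
Expanding in powers of $1 - \alpha$ shows that $-(1-\alpha) \log \alpha \leq 2\psi$ and $\psi \geq (1-\alpha)^2/2$. We also have $-\log \alpha \leq \psi + 1$. So the expression in square brackets is at most $-\tau \psi / 2 + C \epsilon + o(1)$. For $L < L_1$, we have $\alpha \leq 1 - \kappa$, which bounds it by $-\tau \kappa^2 / 4 + C\epsilon + o(1)$. There are at most $2d$ scales, and the result follows.
\end{proof}

\section{Asymptotics of the dominant row} \label{sec:proof}

\subsection{An exact formula}

Introduce variables $y_1, \ldots, y_q$ and define a power series that does not depend on $d$ or $\mu$.
\[
D = \log \bigg[ \sum_\theta v^{|\theta|} H_\theta^q \prod_{l=1}^q \Big( \sum_{n} y_l^n \, h_n^*(\theta) \Big) \prod_{b=1}^r s_\theta(p_{b,i} - 1) \bigg] - \log Z
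\]
For a series $f$ in the variables $p$, put $\langle f \rangle = z_\mu \, [p_\mu] \, f \exp ( \sum p_{b,i} / i )$.

\begin{lemma} \label{lem:exact}
Writing $n = (n_1, \ldots, n_q)$, we have
\[
z_\mu \, [v^d p_\mu] \, \frac{Z^{\mathrm{row}}}{Z} = \sum_{j \leq J} \; \sum_{n_1, \ldots, n_q \leq j} \big\langle [v^j y^n] \, e^D \big\rangle \prod_{l=1}^q (d - j - n_l)!.
\]
\end{lemma}

\begin{proof}
Consider the diagrams with first row of length $k = d - j$, where $j \leq J$. The rest of the diagram has size at most $j < k$ and is otherwise unconstrained. Apply equation~(\ref{eq:row}), and apply equation~(\ref{eq:hstar}) to each of the $q$ hook products. By homogeneity, every term that contributes to $v^j p_\mu$ already carries $x_1^k \cdots x_r^k$. So we may set $x_b = 1$ in place of extracting this coefficient.
\end{proof}

Give the monomial $v^j y^n p_\nu$ the {\em order} $N = qj + n_1 + \cdots + n_q$, and let $W_N(\nu)$ be $4^N z_\nu$ times the sum of $|[v^j y^n p_\nu] D|$ over all monomials of order $N$. Throughout this section, we write $h = N + 1 - \ell(\nu)$.

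\begin{lemma} \label{lem:D}
We have $W_N(\nu) \leq (CN)^N$. Furthermore, $W_N(\nu) = 0$ unless $N \geq 1$ and
\begin{equation} \label{eq:support}
\ell(\nu) \leq N + 1, \qquad \ell(\nu) - \ell_0(\nu) \leq \Big( 1 - \frac{\tau}{q} \Big) N, \qquad \sum_{b,i} i \, \nu_{b,i} \leq rN.
\end{equation}
These conditions imply that $h \geq 0$ and $h + \ell_0(\nu) \geq 1 + \tau N / q$.
\end{lemma}

\begin{proof}
By equation~(\ref{eq:frob}), the first logarithm in $D$ counts transitive tuples $(\sigma_1, \ldots, \sigma_r, \pi_1, \ldots, \pi_q)$ with product the identity, where $\pi_l$ permutes a chosen set $A_l$ of $n_l$ sheets. Each cycle of $\sigma_b$ is given either the weight $p_{b,i}$ or the weight $-1$. Call a cycle {\em distinguished} if it has weight $-1$ or is a cycle of some $\pi_l$ on $A_l$. The terms with no distinguished cycles cancel against $\log Z$. If there are $t \geq 1$ distinguished cycles, then the Riemann--Hurwitz formula gives
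\[
2g = N + 2 - \ell(\nu) - t \leq h.
\]
This proves the first condition. The other two follow from equation~(\ref{eq:hyp}) and the fact that each partition in $\nu$ has size at most $j$. Lemma~\ref{lem:count} with $r' = r + q$ bounds the coefficients by $C^N N^h$, and we have $z_\nu \leq C^N (N+1)^{\ell(\nu)}$. So $W_N(\nu) \leq C^N (N+1)^{N+1}$, which gives the claimed bound.
\end{proof}

\subsection{A cluster expansion}

Let $\cC$ be the set of parts of $\mu$, regarded as distinguishable, so that every subset $B \subseteq \cC$ has a type. We can compute $\langle f \rangle$ by introducing a variable of square zero for each element of $\cC$, substituting for $p_{b,i}$ the sum of the corresponding variables multiplied by $i$, and adding up all coefficients. Hence,
\begin{equation} \label{eq:polymer}
\langle e^f \rangle = e^{w(\emptyset)} \sum_{\{B_1, \ldots, B_t\}} w(B_1) \cdots w(B_t), \qquad \text{where } w(B) = z_\nu \, [p_\nu] f \text{ for $B$ of type $\nu$}.
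\end{equation}
The sum is over all families of disjoint non-empty subsets of $\cC$.

We use the following case of the theorem of Koteck\'y and Preiss~\cite{KP}. Let $\Xi_U$ be the analogous sum over families of disjoint subsets of a finite set $U$, and suppose that $\sum_{B \ni \gamma} e^{|B|} |w(B)| \leq 1$ for every $\gamma \in U$. Then $\Xi_U \neq 0$ and $|\log \Xi_U| \leq |U|$. Moreover, $\log \Xi_U$ is a sum over {\em clusters} --- multisets of subsets with connected intersection graph --- of the product of the weights times a coefficient that depends only on the intersection pattern.

Let $D_J$ be the truncation of $D$ to degree at most $J = \lfloor \kappa d \rfloor$ in $v$. Its terms have order $N \leq 2q\kappa d$. Assume that $\ell_0(\mu) \leq \epsilon d$ and $\epsilon \leq 2q\kappa \leq 1$. The number of subsets of $\cC$ with $f \leq N+1$ elements, of which $f_0$ are short, is at most
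\[
\frac{(\epsilon d)^{f_0} \, (rd)^{f - f_0}}{f_0! \, (f - f_0)!} \leq C^N \epsilon^{f_0} \Big( \frac{d}{N} \Big)^{f}.
\]
Likewise, at most $C^N \epsilon^{\max(f_0 - 1, 0)} (d/N)^{f-1}$ of them contain a given element. By Lemma~\ref{lem:D}, we need only consider $h = N + 1 - f \geq 0$ with $h + f_0 - 1 \geq \tau N / q$. For $N \leq 2q\kappa d$, we deduce that
\[
\Big( \frac{2}{d} \Big)^N \sum_{B \ni \gamma} e^{|B|} \, W_N(B) \leq C^N (2q\kappa)^{\tau N / q} \qquad \text{and} \qquad \Big( \frac{2}{d} \Big)^N \sum_{B} W_N(B) \leq (\epsilon d + N) \, C^N (2q\kappa)^{\tau N / q}.
\]
We now fix $\kappa \leq \frac18$ so small that $C (2q\kappa)^{\tau/q} \leq \frac12$ in both inequalities. Summing over $1 \leq N \leq 2q\kappa d$ gives
\begin{equation} \label{eq:KP}
\sum_N \Big( \frac{2}{d} \Big)^N \sum_{B \ni \gamma} e^{|B|} \, W_N(B) \leq 1 \qquad \text{and} \qquad \sum_N \Big( \frac{2}{d} \Big)^N \sum_{B} W_N(B) \leq \epsilon d + 2.
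\end{equation}

Let $D_J(\zeta, x)$ denote the result of the substitution $v = \zeta^q / (x_1 \cdots x_q)$ and $y_l = \zeta / x_l$, where $|x_l| \geq \frac14$. The coefficient of $\zeta^N$ in the corresponding weight $w(B)$ is at most $W_N(B)$ in modulus.

\begin{lemma} \label{lem:cluster}
For all small enough $\epsilon_0$, there are bounded holomorphic functions $A_0, A_1, \ldots$ on $\Omega \times \{ x : |x_l| > \frac14 \}$, real at real points, with the following properties. We have $|A_0| \leq 2\epsilon_0$, and $A_0 = 0$ when $\rho_{b,i} = 0$ for all $i < a_b$. If $\epsilon < \epsilon_0$, then uniformly in $x$ and in $\mu$ with $\ell_0(\mu) \leq \epsilon d$,
\[
\big\langle e^{D_J(1/d, \, x)} \big\rangle = \exp \left[ \sum_{h=0}^T d^{1-h} A_h \Big( \frac{m}{d}, x \Big) + O(d^{-T}) \right].
\]
\end{lemma}

\begin{proof}
By equations~(\ref{eq:polymer}) and~(\ref{eq:KP}), the function $\log \langle e^{D_J(\zeta, x)} \rangle$ is holomorphic and $O(d)$ for $|\zeta| \leq 2/d$. By Cauchy's estimate, its terms of order $N > \sqrt{d}$ contribute $O(d \, 2^{-\sqrt{d}})$ at $\zeta = 1/d$.

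For $N \leq \sqrt{d}$, the truncation of $D$ plays no role. Let $c_N(U)$ be the coefficient of $\zeta^N$ in the sum over clusters with union $U$, and let $c_N(\emptyset) = [\zeta^N] w(\emptyset)$. It depends only on $x$ and the type $\nu$ of $U$, and this defines $c_N(\nu)$ for every $N$ and every type. A cluster satisfies $|U| - 1 \leq \sum (|B| - 1)$, and the other two quantities in equation~(\ref{eq:support}) are subadditive. So $c_N(\nu) = 0$ unless equation~(\ref{eq:support}) holds.

We claim that $|c_N(\nu)| \leq (CN)^N$. Let $|U| \leq N + 1$ and keep only the weights of order $N' \leq N$. At most $(eN/N')^{N'}$ subsets of $U$ of size at most $N' + 1$ contain a given element. By Lemma~\ref{lem:D}, the Koteck\'y--Preiss condition therefore holds on $U$ for $|\zeta| \leq 1/(CN)$. So $|[\zeta^N] \log \Xi_{U'}| \leq (N+1)(CN)^N$ for every $U' \subseteq U$, and the claim follows by inclusion--exclusion.

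Now define a polynomial in $\hbar$ and $\rho$ by
\[
\Theta_N(\hbar, \rho, x) = \sum_\nu \hbar^{N + 1 - \ell(\nu)} \, c_N(\nu) \prod_{b,i} \frac{\rho_{b,i} (\rho_{b,i} - \hbar) \cdots (\rho_{b,i} - (\nu_{b,i} - 1)\hbar)}{\nu_{b,i}!}.
\]
Since $\cC$ has $\prod \binom{m_{b,i}}{\nu_{b,i}}$ subsets of type $\nu$, the terms of order $N$ contribute $d \, \Theta_N(1/d, m/d, x)$. The sum of $\ell(\nu)! / \prod \nu_{b,i}!$ over all types satisfying equation~(\ref{eq:support}) counts coloured compositions of size at most $rN$, so it is at most $C^N$. Also, $|c_N(\nu)| / \ell(\nu)! \leq C^N N^h$. For $|\hbar| \leq \epsilon_0 / N$ and $\rho \in \Omega$, the short factors in the product are at most $2\epsilon_0$ and the others are at most 3. Thus,
\[
|\Theta_N| \leq C^N \max_\nu \, (2\epsilon_0)^{h + \ell_0(\nu)} \leq C^N (2\epsilon_0)^{1 + \tau N / q} \leq 2\epsilon_0 \, 2^{-N},
\]
provided that $\epsilon_0$ is small enough. Put $A_h = \sum_{N \geq 1} [\hbar^h] \Theta_N$. By Cauchy's estimate, the $N$th term is at most $2\epsilon_0 \, 2^{-N} (N/\epsilon_0)^h$. For $N \leq \sqrt{d}$, the Taylor remainder of $\Theta_N$ beyond $\hbar^T$ is $O(2^{-N} (N/d)^{T+1})$ at $\hbar = 1/d$. Summing over $N$ gives the expansion. Finally, only types with $\ell(\nu) = N + 1$ contribute to $A_0$, and these have $\ell_0(\nu) \geq 1$.
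\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $c_{j,n} = \langle [v^j y^n] e^{D_J} \rangle$. For $j \leq J$, these are the coefficients in Lemma~\ref{lem:exact}. Equations~(\ref{eq:polymer}) and~(\ref{eq:KP}) give
\begin{equation} \label{eq:absolute}
\sum_{j,n} |c_{j,n}| \, (8/d)^{qj + n_1 + \cdots + n_q} \leq e^{\epsilon d + 2}.
\end{equation}
In Lemma~\ref{lem:exact}, write $(d - j - n_l)! = \int_0^\infty e^{-t} \, t^{d-j-n_l} \, \dd t$. We make two approximations.
\begin{itemize}
\item We restrict each integral to $[d/2, 2d]$. Since $j + n_l \leq d/4$, the Chernoff bound for the gamma distribution shows that this changes it by a relative amount $O(e^{-c_0 d})$, for an absolute constant $c_0 > 0$. As $(d - j - n_l)! \leq d! \, (2/d)^{j + n_l}$, equation~(\ref{eq:absolute}) bounds the total error by $O(e^{(\epsilon - c_0) d} \, d!^q)$.
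\item We then add the terms with $j > J$. By equation~(\ref{eq:absolute}), they contribute $O(4^{-J} e^{\epsilon d} \, d!^q)$.
\end{itemize}
Substitute $t = d x_l$ in the $l$th integral and apply Proposition~\ref{th:reduction}. There is a constant $c > 0$, depending only on $\kappa$ and $\tau$, such that for all small enough $\epsilon$,
\begin{equation} \label{eq:integral}
\frac{z_\mu M(\mu)}{2 \, d!^q} = \Big( \frac{d^{d+1} e^{-d}}{d!} \Big)^q \int_{[1/2, \, 2]^q} e^{d \sum_l (\log x_l - x_l + 1)} \, \big\langle e^{D_J(1/d, \, x)} \big\rangle \, \dd x + O(e^{-cd}).
\end{equation}

By Lemma~\ref{lem:cluster}, this is a Laplace integral with positive integrand and phase
\[
\phi(\rho, x) = \sum_{l=1}^q (\log x_l - x_l + 1) + A_0(\rho, x), \qquad \text{where } \rho = \frac{m}{d}.
\]
The first two derivatives of $A_0$ in $x$ are $O(\epsilon_0)$ near the region of integration, by Cauchy's estimate. Fix $\epsilon_0$ so small that $\phi$ is uniformly strictly concave there for real $\rho$, and that the equations $x_l = (1 - \partial A_0 / \partial x_l)^{-1}$ define a contraction of the polydisc $|x_l - 1| \leq \frac14$ for all $\rho \in \Omega$. The critical point $x^*(\rho) = (1, \ldots, 1) + O(\epsilon_0)$ is then holomorphic on $\Omega$, and the Hessian at this point is within $O(\epsilon_0)$ of minus the identity.

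Laplace's method and Stirling's series now give a uniform expansion $\sum_h d^{1-h} \Phi_h(\rho)$ for the logarithm of the main term in equation~(\ref{eq:integral}). We have $\Phi_0 = \phi(\rho, x^*)$ and
\[
\Phi_1 = A_1(\rho, x^*) - \tfrac12 \log \det \big( {-\mathrm{Hess}_x \, \phi}(\rho, x^*) \big).
\]
The higher coefficients are polynomials in the entries of the inverse Hessian and the derivatives of $\phi, A_1, A_2, \ldots$ at $x^*$. So every $\Phi_h$ is bounded and holomorphic on $\Omega$.

Finally, the Schwarz lemma in the short variables gives $|A_0(m/d, x)| \leq 2\epsilon$. Hence, $\Phi_0(m/d) \geq \phi(m/d, (1, \ldots, 1)) \geq -2\epsilon$. If we take $\epsilon < c/3$, then the error in equation~(\ref{eq:integral}) is exponentially smaller than the main term.
\end{proof}

\section{The exponential growth rate} \label{sec:rate}

\subsection{A formula in terms of planar covers}

Let $P(\omega)$ be the sum of the terms of $D$ with $\ell(\nu) = N + 1$, evaluated at $v = y_l = 1$ and $p_{b,i} = i \, \omega_{b,i}$. By the proof of Lemma~\ref{lem:D}, it is the generating function for connected covers of genus zero with exactly one distinguished cycle. This is either
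\begin{itemize}
\item a cycle of one of $\sigma_1, \ldots, \sigma_r$, which is given the weight $-1$; or
\item a cycle, possibly of length one, that forms the entire monodromy about one additional point, and is given the weight $q$.
\end{itemize}
Every other $i$-cycle of $\sigma_b$ has the weight $i \, \omega_{b,i}$. The series $P$ begins in degree $q + 1$ and has finitely many terms of each degree.

\begin{proposition} \label{th:rate}
Write $P_{b,i} = \partial P / \partial \omega_{b,i}$, and let $x = 1 + \cdots$ and $\omega = \rho + \cdots$ be the power series in $\rho$ that solve
\[
\rho_{b,i} = x \, \omega_{b,i} \, (1 + P_{b,i}) \qquad \text{and} \qquad \frac{1}{x} = 1 + \frac{1}{q} \Big( \sum_{b,i} \omega_{b,i} \, P_{b,i} - P \Big).
\]
Then the Taylor series of $\Phi_0$ at the origin is given by
\[
\Phi_0(\rho) = q \log x + \sum_{b,i} \rho_{b,i} \log (1 + P_{b,i}).
\]
\end{proposition}

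\begin{proof}
The phase $\phi$ is symmetric in $x_1, \ldots, x_q$, so its unique maximum has all $x_l$ equal to some $x$. Put $p_{b,i} = i \, d \, w_{b,i}$. Then $D(1/d, x) = d \, x \, P(w/x) + O(1)$ coefficientwise, and
\[
\langle f \rangle = \exp \Big[ d \sum_{b,i} \rho_{b,i} \log \Big( 1 + \frac{1}{d} \frac{\partial}{\partial w_{b,i}} \Big) \Big] f \, \Big|_{w = 0}.
\]
So $\log \langle e^D \rangle$ is formally a sum over connected Feynman graphs, and the terms of order $d$ come from trees. As usual, the sum over trees is a critical value. In this case, $A_0$ is the critical value in $w$ and $\eta$ of
\[
x \, P(w/x) + \sum_{b,i} \big[ \rho_{b,i} \log (1 + \eta_{b,i}) - \eta_{b,i} \, w_{b,i} \big].
\]
With $w = x\omega$, the critical point equations are $\eta_{b,i} = P_{b,i}$ and $\rho_{b,i} = x \, \omega_{b,i} (1 + \eta_{b,i})$. Add $q(\log x - x + 1)$ and differentiate in $x$ to obtain $q(1-x) + x (P - \sum \omega_{b,i} P_{b,i}) = 0$. This is the remaining equation, and it reduces the critical value to the stated form.
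\end{proof}

\subsection{Examples and consequences}

\begin{example}
Let $r = 3$, and suppose that only the densities $\rho_b = \rho_{b,1}$ of fixed points are non-zero. Only covers of degree one then contribute to $P$, and
\[
P = -\omega_1 \omega_2 - \omega_1 \omega_3 - \omega_2 \omega_3 + \omega_1 \omega_2 \omega_3.
\]
With $\chi = 1 - \rho_1 - \rho_2 - \rho_3$, the equations are solved by $\omega_b = \rho_b / (\chi + \rho_b)$ and $x = \chi^{-2} \prod_b (\chi + \rho_b)$. Therefore,
\[
\Phi_0 = \sum_{b=1}^3 (\chi + \rho_b) \log (\chi + \rho_b) - 2 \chi \log \chi.
\]
This can be checked directly when $\mu^b = (d - f_b, 1^{f_b})$ and $n = d - f_1 - f_2 - f_3 \geq 3$ is odd. Deleting the fixed points one at a time gives $M(\mu) = M((n),(n),(n)) \prod_b \binom{n + f_b - 1}{f_b}$, where $M((n),(n),(n)) = \frac{2 (n-1)!}{n(n+1)}$. Stirling's formula recovers the same growth rate.
\end{example}

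The lowest order terms give a closed formula that is valid well beyond the range in which the classical prediction holds.

\begin{corollary}
For hypermap passports with $\ell(\mu) = o(d^{2/3})$, we have
\[
M(\mu) \sim \frac{2 \, d!}{z_\mu} \exp \Big( {-\frac{m_{1,1} \, m_{2,1} + m_{1,1} \, m_{3,1} + m_{2,1} \, m_{3,1}}{d}} \Big).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $(a_1, a_2, a_3) = (3,3,4)$. By Proposition~\ref{th:rate}, the function $\Phi_0$ equals the quadratic part of $P$ up to $O(\|\rho\|_\infty^3)$. This quadratic part comes from order $N = 1$, so it is the one found in the previous example. Since $\Theta_N(\hbar, 0, x)$ is divisible by $\hbar^2$, we have $\Phi_1(0) = 0$ and hence $\Phi_1 = O(\|\rho\|_\infty)$.
\end{proof}

\begin{remark}
The formula for $\Phi_0$ makes sense wherever the planar series $P$ converges and the equations of Proposition~\ref{th:rate} can be solved. It is natural to ask whether it gives the growth rate for all passports with bounded parts and genus proportional to the degree. Our method does not answer this question, because Lemmas~\ref{lem:wide} and~\ref{lem:cluster} ignore the signs in $D$.
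\end{remark}

\end{document}
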